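\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}{Example}

\newcommand{\RP}{R\!P}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\sgn}{sgn}

\title[Random assignment without equal treatment]{Efficient and Monotonic Random Assignment without Equal Treatment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Random Priority is the only random assignment rule that is ex post efficient, is probabilistically (Maskin) monotonic, and treats equals equally. We determine what the first two axioms allow without the third. For arbitrary capacities, every efficient and monotonic rule equals Random Priority plus a linear combination of explicit `musical chairs' transfers, and every sufficiently small combination yields such a rule. In house allocation, the neutral, efficient and pairwise responsive rules are exactly those in which agents choose in turn and the next chooser is drawn with odds that depend only on the envy among those already served. A weak substitute for equal treatment then singles out the lotteries over serial dictatorships. In contrast to Gibbard's theorem for voting, already with three agents an efficient and monotonic rule need not be a lottery over deterministic monotonic rules.
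\end{abstract}

\maketitle

\section{Introduction}

Lotteries for apartments, dormitory rooms or school seats often treat applicants unequally on purpose. Some applicants receive better odds because of need or seniority, and others have a special claim to a particular object. A designer who wants to respect such differences needs to know which rules remain available once efficiency and good incentives are imposed.

For voting, Gibbard \cite{G77} gave the answer. With three or more alternatives, the ex post efficient and strategy-proof rules are the random dictatorships, with arbitrary weights. Basteck \cite{B25} proposed \emph{probabilistic monotonicity} as the axiom that should take the place of strategy-proofness in assignment problems: an assignment that rises in everybody's ranking must not become less likely. The two axioms coincide in Gibbard's model. Basteck showed that probabilistic monotonicity, ex post efficiency and equal-treatment-of-equals characterize the Random Priority rule ($\RP$). This is the counterpart of the equal-weights case of Gibbard's theorem. Here we study the general case.

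Our first result, Theorem \ref{th.main}, holds for any number of agents, objects and copies. It shows that all the freedom left by efficiency and monotonicity comes from one device. In a \emph{contest}, $k+1$ agents with nested menus compete for $k$ last seats. If they claim all of these seats and nothing else, exactly two of them collide, and probability is moved from one resolution of the collision to the other. Every efficient and monotonic rule is $\RP$ plus a linear combination of such transfers. Conversely, every sufficiently small combination produces an efficient and monotonic rule.

Our second result, Theorem \ref{th.neutral}, concerns house allocation and rules that ignore the names of objects. Here the description takes the form of a procedure. Agents are called one at a time and take their favourite remaining object, and the odds of being called next depend only on who envies whom among the agents already served. Every neutral, efficient and monotonic rule is such a procedure, in an essentially unique way. The procedures are characterized exactly when monotonicity is relaxed to pairwise responsiveness. If moreover the ranking of agents with equal preferences does not depend on third parties, only the lotteries over serial dictatorships remain (Theorem \ref{th.weighted}).

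One might have hoped to obtain all of this by randomizing over deterministic rules. For those, monotonicity amounts to group strategy-proofness, and house allocation is well understood. Svensson \cite{S99} showed that the neutral rules are serial dictatorships, and the efficient ones were determined by P\'apai \cite{P00}, Pycia and \"Unver \cite{PU17} and Bade \cite{Ba20}. Theorem \ref{th.nondec} shows that this approach fails from three agents on. Failures of decomposability were known for strategy-proofness \cite{PU15}, also in the presence of efficiency \cite{BGR23}. Demeulemeester and Klaus \cite{DK26} observe that a lottery over deterministic rules can be monotonic without all its components being group strategy-proof. Our rule is efficient and has no representation by such components at all.

Earlier axiomatic work on $\RP$ keeps some form of equal treatment. Bogomolnaia and Moulin \cite{BM01} characterize its marginals for three agents by efficiency, strategy-proofness and equal treatment. This fails in general \cite{E14,BE25}, and Ben Zaquen and Holzman \cite{BH26} determine the market sizes for which it holds. Pycia and Troyan \cite{PT26} and Miyashita, Nakamura and Okamoto \cite{MNO26} characterize $\RP$ through obvious strategy-proofness. Demeulemeester and Klaus \cite{DK26} weaken the efficiency axiom in Basteck's theorem.

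Section \ref{sec.model} sets up the model, Section \ref{sec.res} states and discusses the results, and Section \ref{sec.conc} concludes. The longer proofs are in the appendix. None of them relies on an earlier characterization.

\section{Model}\label{sec.model}

\subsection{Agents, objects, preferences}

There are a set $N$ of $n$ agents and a finite set $O$ of objects. Object $x$ has $q_x\geq1$ copies, called \emph{seats}, and $\sum_x q_x\geq n$. An outside option is an object with $n$ seats. \emph{House allocation} is the case in which $q_x=1$ for all $x$.

Agent $i$ has a linear order $R_i$ on $O$, with strict part $P_i$. All profiles $R=(R_i)_{i\in N}$ are admissible. We write $U(x,R_i)=\{y\mid yP_ix\}$ for the upper contour set at $x$, and $\tp_i(M)$ for $i$'s favourite object in a non-empty \emph{menu} $M\subseteq O$. Two menus are \emph{comparable} if one contains the other.

\subsection{Random assignments}

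An assignment is a map $\mu:N\to O$ that respects capacities, and $\M$ is the set of assignments. An object is \emph{full} if all its seats are taken. A \emph{rule} $f$ gives each profile $R$ a probability vector $f(R)=(f_\mu(R))_{\mu\in\M}$. It is
\begin{itemize}
\item \emph{(ex post) efficient} if $f_\mu(R)=0$ unless $\mu$ is Pareto efficient at $R$;
\item \emph{(probabilistically) monotonic} if $f_\mu(R')\geq f_\mu(R)$ whenever $U(\mu_i,R_i')\subseteq U(\mu_i,R_i)$ for all $i$;
\item \emph{pairwise responsive} if $f_\mu(R)$ is unchanged when an agent $i$ swaps two adjacent objects, neither of which is $\mu_i$;
\item \emph{neutral} (in house allocation) if $f_{\pi\mu}(\pi R)=f_\mu(R)$ for every permutation $\pi$ of the objects.
\end{itemize}
Pairwise responsiveness says that $f_\mu(R)$ depends on $R$ only through the sets $U(\mu_i,R_i)$. It is therefore implied by monotonicity. Monotonicity also implies strategy-proofness \cite[Corollary 2]{B25}.

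For an order $\rhd$ on $N$, the serial dictatorship $f^\rhd$ lets agents take their favourite non-full object in that order. $\RP$ is the average of the $n!$ serial dictatorships.

\subsection{Envy graphs}

The \emph{envy graph} $G(\mu,R)$ has vertex set $N$ and an edge $i\to j$ whenever $\mu_jP_i\mu_i$. As is standard, $\mu$ is efficient at $R$ if and only if this graph is acyclic and every object that some agent prefers to her own is full. In that case $\mu$ and the graph determine the sets $U(\mu_i,R_i)$. Moreover, $f^\rhd$ then selects $\mu$ exactly when every agent comes after all agents she envies. If $e(G)$ denotes the number of such orders, then
\begin{equation}\label{eq.rp}
\RP_\mu(R)=e(G(\mu,R))/n!\qquad\text{for efficient }\mu .
\end{equation}
The number $e(G)$ depends only on the transitive closure $\overline G$ of $G$, and it falls strictly when $\overline G$ grows.\footnote{If $\overline H\subseteq\overline G$ and the edge $i\to j$ lies only in $\overline G$, then adding $j\to i$ to $H$ creates no cycle. So some order is counted by $e(H)$ but not by $e(G)$.}

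\section{Results}\label{sec.res}

\subsection{The structure of efficient and monotonic rules}

We begin with a restriction that is not apparent from the axioms. If $i$ envies $j$ and $j$ envies $l$, then it makes no difference whether $i$ also envies $l$.

\begin{proposition}\label{prop.closure}
Let $f$ be efficient and monotonic. If $\mu$ is efficient at $R$ and at $R'$, and the two envy graphs have the same transitive closure, then $f_\mu(R)=f_\mu(R')$.
\end{proposition}

Next we define the building blocks. A \emph{contest} of size $k\geq1$ consists of
\begin{itemize}
\item a set $T=\{t_0,\dots,t_k\}$ of $k+1$ \emph{contestants};
\item a set $Z\subseteq N\setminus T$ of \emph{bystanders}, holding objects $(x_j)_{j\in Z}$ within capacity;
\item a set $B=\{b_1,\dots,b_k\}$ of $k$ objects, at each of which the bystanders leave exactly one seat;
\item a menu $M_i$ for each \emph{participant} $i\in T\cup Z$, and an order $\rhd$ on $N$.
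\end{itemize}
Let $A$ be the set of objects outside $B$ at which the bystanders leave a seat. It is non-empty because $\sum_xq_x\geq n$. The menus must satisfy three conditions.
\begin{enumerate}
\item[(C1)] Every menu contains $A$, and each contestant's menu lies in $A\cup B$.
\item[(C2)] Each contestant's menu is comparable with every other menu.
\item[(C3)] For each bystander $j$ we have $x_j\in M_j$, and $M_i\subseteq M_j$ for every participant $i$ with $x_j\notin M_i$.
\end{enumerate}

Given a profile $R$, let every participant point to her favourite object in her menu. The contest is \emph{live} if each bystander $j$ points to $x_j$ and the set of objects to which the contestants point is exactly $B$. In that case exactly two contestants point to the same object, and either of them may be declared the loser. The loser takes her favourite object in $A$, the other participants get what they point to, and the remaining agents then choose in the order $\rhd$.

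Each of the two resulting assignments gets a sign, namely that of the permutation which carries $(t_0,\dots,t_k)$ to the list of contestants
\[
(\text{loser},\ \text{winner of }b_1,\ \dots,\ \text{winner of }b_k).
\]
The two signs are opposite. The \emph{transfer} $\gamma$ of the contest is defined by letting $\gamma_\mu(R)$ be this sign for the two assignments and zero for all others. If the contest is not live, $\gamma(R)=0$.

\begin{exmp}
A contest of size one with equal menus shifts the right to a last seat from one agent to another. For a larger contest, take three agents, three houses $a,b,c$, and $B=\{a,b\}$. Give agents $1$ and $2$ the menu $O$ and agent $3$ the menu $\{b,c\}$. If everybody ranks $a,b,c$ in this order, probability moves between the assignments $(a,c,b)$ and $(c,a,b)$. If agent $3$ prefers $c$ to $b$, nothing moves. Agent $3$ thus influences which of the others obtains $a$, much like a broker in \cite{PU17}.
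\end{exmp}

\begin{theorem}\label{th.main}
Let the agents, objects and capacities be arbitrary.
\begin{enumerate}
\item Every efficient and monotonic rule $f$ can be written as
\[
f=\RP+\sum_\gamma\lambda_\gamma\,\gamma ,
\]
where $\gamma$ ranges over the transfers of contests and the real coefficients $\lambda_\gamma$ do not depend on the profile.
\item Conversely, the right-hand side is an efficient and monotonic rule whenever $\sum_\gamma|\lambda_\gamma|\leq 1/(2\cdot n!)$.
\end{enumerate}
\end{theorem}

The efficient and monotonic rules form a polytope. Theorem \ref{th.main} identifies its affine hull and shows that $\RP$ lies in its relative interior. Large contests cannot be dispensed with: in house allocation, those with fewer than $n$ contestants do not suffice (see the end of Appendix \ref{app.main}).

The proof has three steps. First, Proposition \ref{prop.closure} and M\"obius inversion write $f$ as a signed sum of elementary terms, in each of which agents receive their favourite objects from given menus. Second, the fact that probabilities add up to one becomes a linear relation among these terms, and every contest supplies such a relation as well. Third, we show that the contests account for all relations. To do so we take the leading term of a relation and run a greedy search for a system of preference swaps that would isolate it. The search must fail, and the agents who make it fail are the contestants of a contest that cancels the term.

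\subsection{Neutral rules}

In this subsection we consider house allocation. An \emph{adaptive priority rule} specifies, for every $S\subsetneq N$ and every acyclic graph $Q$ on $S$, a probability distribution $p(\cdot\mid Q)$ on $N\setminus S$. Agents are served one at a time. When the agents in $S$ have been served and $Q$ is the envy graph among them, the next agent is drawn from $p(\cdot\mid Q)$ and takes her favourite remaining object. Uniform distributions give $\RP$.

Call a vertex \emph{unenvied} if no edge points to it, and let $Q-j$ be $Q$ with vertex $j$ removed. Writing $\emptyset$ for the graph without vertices, define
\begin{equation}\label{eq.alpha}
\alpha(\emptyset)=1,\qquad \alpha(Q)=\sum_{j\text{ unenvied in }Q}\alpha(Q-j)\,p(j\mid Q-j).
\end{equation}
We will see that $\alpha(Q)$ is the probability of passing through a given efficient partial assignment with envy graph $Q$.

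\begin{theorem}\label{th.neutral}
In house allocation, the following are equivalent for a rule $f$:
\begin{enumerate}
\item $f$ is neutral, efficient and pairwise responsive.
\item $f$ is an adaptive priority rule.
\end{enumerate}
In this case $f$ determines $\alpha$, and it determines $p(\cdot\mid Q)$ whenever $\alpha(Q)>0$. The rule is monotonic if and only if each product $\alpha(Q)\,p(i\mid Q)$ weakly decreases when edges are added to $Q$.
\end{theorem}

This is a probabilistic counterpart of Svensson's theorem \cite{S99}. The axioms do not mention sequential choice, yet they force it. In particular they imply obvious strategy-proofness in the sense of Li \cite{L17}. An agent who is called picks an object and names the earlier agents she envies, and only her pick matters to her. Picking orders that depend on earlier reports have served as counterexamples before \cite{PT23,MNO26}. Theorem \ref{th.neutral} shows that one specific kind exhausts the class.

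The monotonic rules in this class go far beyond lotteries over serial dictatorships. Suppose $p(\cdot\mid Q)$ depends only on $\overline Q$. Then so does $\alpha(Q)$, and by \eqref{eq.rp} the rule is monotonic as soon as $p$ is close enough to uniform. For $n\geq2$ this gives a free parameter for every partial order on $n-2$ agents. Hence there are at least $2^{\lfloor (n-2)^2/4\rfloor}$ parameters, against $n!-1$ for lotteries over orders.

\begin{exmp}\label{ex.four}
Let $n=4$, and call agents $1$ and $2$ first, in uniformly random order. If one envies the other, agent $3$ is next. Otherwise a fair coin decides between $3$ and $4$. On the set $\{1,2\}$, adding an edge leaves $\alpha(Q)p(3\mid Q)$ at $\frac12$ and lowers $\alpha(Q)p(4\mid Q)$ from $\frac12$ to $0$. By \eqref{eq.alpha} the rule is monotonic. It is not a lottery over serial dictatorships: agent $3$ always precedes agent $4$ when all preferences agree, but at some other profiles she envies agent $4$ with positive probability.
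\end{exmp}

In this example the preferences of $1$ and $2$ decide a conflict between $3$ and $4$. Excluding this effect among equals is enough to restore Gibbard's conclusion. If the members of a group $T$ share one preference, each assignment orders them from best off to worst off. A rule \emph{treats equals consistently} if, for every group $T$ and every shared preference, the distribution of this order does not depend on the preferences of agents outside $T$.\footnote{See \cite{Ties} for related tie-breaking axioms for deterministic rules.} This weakens equal-treatment-of-equals as defined in \cite{B25}, which makes the distribution uniform.

\begin{theorem}\label{th.weighted}
In house allocation, a rule is a lottery over serial dictatorships if and only if it is neutral, efficient, pairwise responsive and treats equals consistently. For $n\leq3$ the last axiom can be dropped.
\end{theorem}

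\subsection{Equivalence results revisited}

Theorem \ref{th.main} explains why randomizing over the names of agents always leads to $\RP$. Theorem \ref{th.neutral} yields a new result of the same kind for the names of objects.

\begin{corollary}\label{cor}
Let $f$ be efficient and monotonic.
\begin{enumerate}
\item Averaging $f$ over all renamings of the agents gives $\RP$.
\item In house allocation, averaging $f$ over all renamings of the objects gives an adaptive priority rule.
\end{enumerate}
\end{corollary}

\begin{proof}
Consider a contest that is live at some profile. The menus of its $k+1$ contestants are nested, agree outside $B$, and contain between $1$ and $k$ objects of $B$. So two contestants have the same menu. Exchanging their names turns $\gamma$ into $-\gamma$, and hence $\gamma$ averages to zero. This proves (1). For (2), the average is neutral, efficient and monotonic.
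\end{proof}

Part (1) also follows from Basteck's theorem, and it contains the equivalence theorems of \cite{K96,AS98,Ba20}. By part (2), every trading cycles rule becomes obviously strategy-proof implementable once the objects are labelled at random, even though agents may keep very unequal rights.

\subsection{Lotteries over deterministic rules}

In voting, every efficient and monotonic rule is a lottery over deterministic rules with the same properties. This does not carry over.

\begin{theorem}\label{th.nondec}
Consider house allocation with $|O|=n$. Every efficient and monotonic rule is a lottery over deterministic monotonic rules if and only if $n\leq2$.
\end{theorem}

The proof exhibits a rule for three agents whose probabilities are multiples of $\frac13$. It uses the following observation. If a monotonicity inequality holds with equality for a lottery over monotonic rules, then it holds with equality for every component of positive weight. The same observation shows that neutrality does not restore decomposability in general.

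\begin{exmp}
Let $n=5$, and call agents $1,2,3$ first, in uniformly random order. Then $\alpha(Q)=e(Q)/6$ for graphs $Q$ on $\{1,2,3\}$. Call agent $4$ next with probability $1/e(Q)$ if $Q$ has at most one edge, and with probability $0$ otherwise. For graphs with no edge, one edge and more edges, $6\alpha(Q)p(4\mid Q)$ equals $1,1,0$, while $6\alpha(Q)p(5\mid Q)$ equals $5$, $2$ and $e(Q)\leq2$. So the rule is monotonic.

Fix $\mu$ and the preferences of agents $2,\dots,5$ so that $2$ and $3$ envy nobody, $4$ envies exactly $1,2,3$, and $5$ envies everybody else. Let agent $1$'s ranking begin with $(\mu_1)$, $(\mu_2,\mu_1)$, $(\mu_3,\mu_1)$ or $(\mu_2,\mu_3,\mu_1)$. The probabilities of $\mu$ are $\frac16,\frac16,\frac16,0$. In a decomposition, some component would select $\mu$ at the first three profiles. By strategy-proofness it gives agent $1$ the object $\mu_1$ at the fourth. By monotonicity its outcome there is also its outcome at the first profile, namely $\mu$. This is impossible.
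\end{exmp}

\section{Concluding remarks}\label{sec.conc}

Random Priority keeps a special place when equal treatment is dropped. It lies in the relative interior of the set of efficient and monotonic rules, and every other such rule differs from it by transfers that are each reversed when two agents exchange names. In house allocation, a designer who treats objects alike must in effect let agents choose in turn. Her only freedom is to make the odds of being next depend on who has been served and on the envy among them.

Theorem \ref{th.main} determines all linear equations that the two axioms imply. It does not list the extreme points of the polytope, which by Theorem \ref{th.nondec} need not be deterministic. It also remains open whether rules that are not neutral have a procedural description like that of Theorem \ref{th.neutral}.

\appendix
\section{}

\subsection{Proof of Proposition \ref{prop.closure}}

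Write $f_\mu(R)=\varphi_\mu(U)$, where $U=(U_i)_{i\in N}$ and $U_i=U(\mu_i,R_i)$. Fix objects $x\neq y$. Call $(\mu,U)$ \emph{linked} if $\mu$ is efficient under $U$ and $y\in U_j$ for some holder $j$ of $x$. For a linked pair let
\[
L=L(\mu,U)=\{i\mid x\in U_i,\ y\notin U_i\}.
\]
By acyclicity no holder $i$ of $y$ has $x\in U_i$, so members of $L$ hold neither $x$ nor $y$. For $J\subseteq L$, let $U^J$ arise by adding $y$ to $U_i$ for all $i\in J$. The object $y$ is full, and the new edges already belong to the transitive closure. So $(\mu,U^J)$ is linked, with $L(\mu,U^J)=L\setminus J$. We claim that
\begin{equation}\label{eq.link}
\varphi_\mu(U)=\varphi_\mu(U^L).
\end{equation}
This suffices. As long as the envy graph is not transitive, some choice of $x,y$ gives a linked pair with $L\neq\emptyset$. Repeated use of \eqref{eq.link} therefore leads to the closure.

We prove \eqref{eq.link} for all linked pairs by induction on $|L|$. Let $L\neq\emptyset$, and let $H$ be the set of holders $i$ of $x$ with $y\notin U_i$. Then $|H|<q_x$. Choose a profile $R$ with upper contour sets $U$ at $\mu$ such that
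\begin{itemize}
\item every $i\in L\cup H$ ranks $y$ immediately below $\mu_i$;
\item every other agent ranks $y$ above $x$.
\end{itemize}
The second requirement can be met, because any such agent who holds $x$ or has $x\in U_i$ also has $y\in U_i$. For $J\subseteq L$, let $R^J$ arise when each $i\in J$ swaps $\mu_i$ and $y$. Put
\[
\Delta_\nu=\sum_{J\subseteq L}(-1)^{|J|}f_\nu(R^J).
\]
Since probabilities add up to one, $\sum_{\nu\in\M}\Delta_\nu=0$.

We have $\Delta_\nu=0$ unless $\nu_i\in\{\mu_i,y\}$ for all $i\in L$ and $\nu$ is efficient at some $R^J$. Consider such a $\nu$; the assignment $\mu$ is one. Members of $L$ prefer $x$ to their objects, so $x$ is full and is held by agents outside $L$. As $|H|<q_x$, one of its holders prefers $y$ to $x$. By efficiency, no member of $L\cup H$ holds $y$. In particular $\nu_i=\mu_i$ for $i\in L$, and so $\nu$ is efficient at $R$.

Let $V$ be the upper contour sets of $\nu$ at $R$. Then $(\nu,V)$ is linked, and the upper contour sets of $\nu$ at $R^J$ are $V^J$. Clearly $L\subseteq L(\nu,V)$. Conversely, an agent in $L(\nu,V)$ ranks $x$ above $y$ and so lies in $L\cup H$. If she lay in $H$ she would hold $y$, which we have excluded. Thus $L(\nu,V)=L$.

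By induction, $\varphi_\nu(V^J)=\varphi_\nu(V^L)$ for all $J\neq\emptyset$. Hence $\Delta_\nu=\varphi_\nu(V)-\varphi_\nu(V^L)$, which is non-negative by monotonicity. So all $\Delta_\nu$ vanish, and $\Delta_\mu=0$ is \eqref{eq.link}. \qed

\subsection{Patterns}

A \emph{pattern} on $S\subseteq N$ is a list $w=(x_i,M_i)_{i\in S}$ with $x_i\in M_i\subseteq O$ such that
\begin{enumerate}
\item[(P1)] the partial assignment $x=(x_i)_{i\in S}$ respects capacities;
\item[(P2)] every object that is missing from some menu is full under $x$;
\item[(P3)] the \emph{graph of $w$}, with an edge $i\to j$ whenever $x_j\notin M_i$, is acyclic.
\end{enumerate}
The pattern is \emph{complete} if $S=N$. It is \emph{transitive} if $x_j\notin M_i$ implies $M_i\subseteq M_j$. This condition implies (P3), since the inclusion is strict. By (P2), a pattern is transitive exactly when its graph is.

Let $\chi_w(R)=1$ if $\tp_i(M_i)=x_i$ for all $i\in S$, and $\chi_w(R)=0$ otherwise. The empty pattern $w_\emptyset$ has $\chi_{w_\emptyset}=1$. For an order $\rhd$, define $\br{w}_\rhd(R)\in\mathbb R^{\M}$ as $\chi_w(R)$ times the unit vector of the assignment that results from $x$ when the agents outside $S$ choose in the order $\rhd$. Its coordinates add up to $\chi_w(R)$. For complete patterns we omit $\rhd$. We extend $\chi$ and $\br{\cdot}_\rhd$ linearly to formal linear combinations of patterns.

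Let $A$ be the set of objects that are not full under $x$, and let $l$ be the first agent of $N\setminus S$ in $\rhd$. Every menu of $w$ contains $A$. So for $y\in A$, giving $l$ the object $y$ and the menu $A$ yields a pattern $w+(l,y,A)$, which is transitive if $w$ is. Clearly
\begin{equation}\label{eq.extend}
\br{w}_\rhd=\sum_{y\in A}\br{w+(l,y,A)}_\rhd .
\end{equation}

The next two lemmas adapt the M\"obius inversion used in random utility theory by Block and Marschak \cite{BM60} and Falmagne \cite{F78}. Differences taken over swaps by several agents at once also appear in \cite{MNO26}.

\begin{lemma}\label{lem.expand}
An efficient and pairwise responsive rule has a unique expansion $f=\sum_w c(w)\br{w}$ over complete patterns. If $f$ is monotonic, only transitive patterns occur in it.
\end{lemma}

\begin{proof}
Fix $\mu$, and let $\mathcal G$ be the set of envy graphs at profiles where $\mu$ is efficient. Through $M_i=O\setminus U(\mu_i,R_i)$, these graphs correspond one-to-one to the complete patterns with assignment $\mu$. If $w$ corresponds to $H$, then $\chi_w(R)=1$ exactly when $\mu$ is efficient at $R$ and $G(\mu,R)\subseteq H$. Write $\varphi(G)$ for the probability of $\mu$ when it is efficient with envy graph $G$. The expansion amounts to the equations
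\[
\varphi(G)=\sum_{H\in\mathcal G,\ H\supseteq G}c(H)\qquad(G\in\mathcal G).
\]
This system is triangular and has a unique solution.

If $G\in\mathcal G$, then $\overline G\in\mathcal G$, because a path that reaches one holder of an object can reach any other holder in its last step. For monotonic $f$, solve the system on transitive graphs alone and set the other coefficients to zero. A transitive $H$ contains $G$ if and only if it contains $\overline G$, and $\varphi(G)=\varphi(\overline G)$ by Proposition \ref{prop.closure}. So the remaining equations hold too.
\end{proof}

Call a function of the profile \emph{$S$-degenerate} if it is a sum of functions, each of which is independent of $R_i$ for at least one $i\in S$.

\begin{lemma}\label{lem.box}
Let $c$ be a linear combination of patterns on $S\neq\emptyset$ such that $\chi_c$ is $S$-degenerate. Fix menus $(M_i)_{i\in S}$. Let $c(x)$ be the coefficient of $(x_i,M_i)_{i\in S}$, taken to be zero if this list is not a pattern. If $x_i,z_i$ are distinct elements of $M_i$ for every $i\in S$, then
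\[
\sum_{J\subseteq S}(-1)^{|J|}\,c(z_J,x_{S\setminus J})=0 .
\]
\end{lemma}

\begin{proof}
Fix $i\in S$. For $K\subseteq O\setminus\{x_i,z_i\}$, choose a ranking $R_i^K$ that begins with the objects of $K$, followed by $x_i$ and then $z_i$. Let $\tilde R_i^K$ arise from it by swapping $x_i$ and $z_i$. For a function $h$ of $R_i$ put
\[
D_ih=\sum_{O\setminus M_i\,\subseteq\, K\,\subseteq\, O\setminus\{x_i,z_i\}}(-1)^{|K\cap M_i|}\bigl(h(R_i^K)-h(\tilde R_i^K)\bigr).
\]
Then $D_i$ annihilates constants. Let $h$ be the indicator of the event $\tp_i(M)=y$. The difference in brackets is $\mathbf 1[y=x_i]-\mathbf 1[y=z_i]$ if $x_i,z_i\in M$ and $K\cap M=\emptyset$, and it is zero otherwise. The signs of the sets $K$ with $O\setminus M_i\subseteq K\subseteq O\setminus M$ add up to $\mathbf 1[M=M_i]$. Hence
\[
D_ih=\mathbf 1[M=M_i]\,\bigl(\mathbf 1[y=x_i]-\mathbf 1[y=z_i]\bigr).
\]
Apply $D_i$ to $\chi_c$ for every $i\in S$. The result is the sum in the lemma, and it vanishes by degeneracy.
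\end{proof}

\subsection{Proof of Theorem \ref{th.main}}\label{app.main}

Let $\C$ be the linear span of the transfers.

\begin{lemma}\label{lem.order}
If $w$ is transitive, then $\br{w}_\rhd-\br{w}_{\rhd'}\in\C$ for all orders $\rhd,\rhd'$.
\end{lemma}

\begin{proof}
It suffices to exchange two agents $i,j$ who are consecutive among those outside $w$. By \eqref{eq.extend} we may assume that they come first. Let $M$ be the set of objects that are not full under $w$. The exchange matters only if $i$ and $j$ have the same favourite $b$ in $M$ and $b$ has exactly one seat left. For each such $b$, form the contest with bystanders as in $w$, contestants $i,j$ with menu $M$, and $B=\{b\}$. Conditions (C1)--(C3) hold because $w$ is transitive and all its menus contain $M$. The difference in question is a signed sum of the transfers of these contests.
\end{proof}

We now attach a formal combination of patterns to each contest. Here we also admit size $k=0$, in which case there is one contestant, her menu is $A$, and we put $\gamma=0$.

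A \emph{seating} is a listing $\sigma=(\sigma_0,\dots,\sigma_k)$ of the contestants with $b_h\in M_{\sigma_h}$ for all $h\geq1$. Its sign is taken relative to $(t_0,\dots,t_k)$. Let $w_\sigma$ consist of the bystanders with their objects and the contestants $\sigma_h$, $h\geq1$, with the objects $b_h$, all with their given menus. By (C1)--(C3), $w_\sigma$ is a transitive pattern whose set of non-full objects is $A$. By the same conditions, $w_\sigma+(\sigma_0,y,M_{\sigma_0})$ is a transitive pattern for every $y\in A$. Define the \emph{contest relation}
\[
\rho=\sum_\sigma\sgn(\sigma)\Bigl(w_\sigma-\sum_{y\in A}\bigl[w_\sigma+(\sigma_0,y,M_{\sigma_0})\bigr]\Bigr),
\]
where each square bracket is a single pattern.

The transfer of the contest satisfies
\begin{equation}\label{eq.gamma}
\gamma=\sum_\sigma\sgn(\sigma)\sum_{y\in A}\Bigl(\br{w_\sigma+(\sigma_0,y,A)}_\rhd-\br{w_\sigma+(\sigma_0,y,M_{\sigma_0})}_\rhd\Bigr).
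\end{equation}
Indeed, the inner sum vanishes unless $\chi_{w_\sigma}=1$ and $\sigma_0$ points to an object in $B$. In that case the contest is live, and the inner sum is the outcome in which $\sigma_0$ loses. By \eqref{eq.extend}, \eqref{eq.gamma} and Lemma \ref{lem.order}, we have $\br{\rho}_\rhd\in\C$ for every order $\rhd$. Adding up coordinates gives $\chi_\rho=0$.

The following converse is the main step.\footnote{A contest relation is a determinant. That determinants should generate all relations is suggested by results on multigraded closures of linear spaces \cite{CDG18}. We give a direct proof by elimination of leading terms.}

\begin{lemma}\label{lem.key}
Every linear combination $c$ of transitive patterns with $\chi_c=0$ is a linear combination of contest relations.
\end{lemma}

\begin{proof}
Let $c\neq0$. Among the patterns occurring in $c$ take one with the most agents, and let $S$ and $(M_i)_{i\in S}$ be its agents and menus. Then $S\neq\emptyset$, since $\chi_{w_\emptyset}=1$. We will remove all patterns with these agents and menus by subtracting multiples of contest relations whose other terms have fewer agents. Repeating this proves the lemma. The part of $c$ that lives on $S$ satisfies the hypothesis of Lemma \ref{lem.box}, because every other pattern in $c$ omits a member of $S$. We identify a pattern with the given agents and menus with its partial assignment.

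\medskip\noindent\emph{Step A: ordering the patterns.}
Some object $o$ belongs to all the menus. Indeed, by transitivity the object held by an agent with an inclusion-minimal menu does. Fix such an $o$.

Call $i\in S$ \emph{mobile} if $M_i$ is comparable with all the menus. Number the mobile agents $1,\dots,r$ so that $M_1\supseteq\dots\supseteq M_r$. Choose a linear order $<$ on $O$ in which $o$ is smallest and each of $M_1,\dots,M_r$ is an initial segment. Order the patterns first by the number of holders of $o$, then lexicographically by $(x_1,\dots,x_r)$, and break the remaining ties in a fixed way.

Let $x$ be the largest pattern with $c(x)\neq0$. Let
\[
E=\{b_0<b_1<\cdots\},\qquad b_0=o,
\]
consist of $o$ and the objects that are full under $x$.

\medskip\noindent\emph{Step B: a greedy search that must fail.}
Put $z_0=+\infty$. For $i=1,\dots,r$ in turn, try to define $z_i$ as the largest element of $(E\cap M_i)\setminus\{x_i\}$ that is at most $z_{i-1}$. Suppose this succeeds for all mobile agents.

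For each immobile $i$ choose a menu $M_l$ incomparable with $M_i$, and choose $z_i\in M_i\setminus M_l$. No transitive pattern with our menus gives $z_i$ to $i$, since that would force $M_l\subseteq M_i$. In particular $z_i\neq x_i$.

By Lemma \ref{lem.box} there is a set $J\neq\emptyset$ such that $x'=(z_J,x_{S\setminus J})$ has $c(x')\neq0$. All members of $J$ are mobile. Compare the numbers of holders under $x'$ and $x$. The number cannot rise for an object outside $E$, since $z_i\in E$ for $i\in J$. It cannot rise for a full object. It cannot rise for $o$, by the choice of $x$. As the total is unchanged, every object keeps its number of holders.

Let $i$ be the first member of $J$. She leaves $x_i$, so $x_i=z_l$ for some other $l\in J$. Then $l>i$ and $x_i=z_l\leq z_i$, and hence $x_i<z_i$. So $x'$ is larger than $x$, a contradiction. The search therefore fails at some mobile agent $t_0$.

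\medskip\noindent\emph{Step C: finding the contestants.}
We construct mobile agents $t_0>t_1>\dots>t_k$ such that
\begin{equation}\label{eq.star}
x_{t_h}=b_h=\max\{y\in E\cap M_{t_h}\mid y\leq z_{t_h-1}\}.
\end{equation}
For $h=0$, the set on the right contains $o$. By the failure of the search it contains nothing but $x_{t_0}$. So \eqref{eq.star} holds.

Given $t_h$, stop and put $k=h$ if $b_{h+1}$ does not exist or does not lie in $M_{t_h}$. Otherwise \eqref{eq.star} gives $z_{t_h-1}<b_{h+1}$. Let $i$ be the first index with $z_i<b_{h+1}$. Then $1\leq i<t_h$, so $b_{h+1}\in M_i$, and also $b_{h+1}\leq z_{i-1}$. The search passes over no eligible object other than $x_i$. Hence $x_i=b_{h+1}$, and no larger element of $E\cap M_i$ is at most $z_{i-1}$. So $t_{h+1}=i$ satisfies \eqref{eq.star}.

When the construction stops, $E\cap M_{t_k}=\{b_0,\dots,b_k\}$, because $M_{t_k}$ is an initial segment.

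\medskip\noindent\emph{Step D: cancelling $x$.}
Take $T=\{t_0,\dots,t_k\}$ and $B=\{b_1,\dots,b_k\}$. Let the bystanders be $S\setminus T$ with their objects under $x$, and keep all menus. Each object of $B$ is full under $x$ and is held by exactly one contestant, so the bystanders leave exactly one of its seats. The other objects at which they leave a seat form the set $A=\{o\}\cup(O\setminus E)$.

Every menu contains $A$, by (P2) and the choice of $o$. The contestants' menus lie in $M_{t_k}\subseteq A\cup B$. This is (C1). Condition (C2) holds because contestants are mobile, and (C3) because $x$ is transitive. We thus have a contest. Let $\rho$ be its relation.

The terms of $\rho$ on $S$ are distinct patterns with our menus, and $x$ is one of them. Consider any other. If the loser receives an object different from $o$, it has fewer holders of $o$ than $x$. Otherwise it permutes $b_0,\dots,b_k$ among the contestants. It is then lexicographically smaller than $x$, because $x$ gives larger objects to earlier contestants.

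So $x$ is the largest term of $\rho$ on $S$, and its coefficient is $\pm1$. Subtracting a multiple of $\rho$ removes $x$, introduces no larger pattern on $S$, and preserves $\chi_c=0$. After finitely many such steps no pattern with the given agents and menus remains.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}]
(1) By Lemma \ref{lem.expand}, $f=\br{c}$ for a combination $c$ of complete transitive patterns. Probabilities add up to one, so $\chi_{c-w_\emptyset}=0$. By Lemma \ref{lem.key},
\[
f-f^\rhd=\br{c-w_\emptyset}_\rhd\in\C
\]
for every order $\rhd$. Averaging over the orders gives $f-\RP\in\C$.

(2) Let $h=\sum_\gamma\lambda_\gamma\gamma$. By \eqref{eq.gamma} and \eqref{eq.extend}, $h$ is a combination of terms $\br{w}$ with $w$ complete and transitive. So $h_\mu(R)$ vanishes when $\mu$ is inefficient, and otherwise it depends on $R$ only through the closure of the envy graph. The coordinates of $h$ add up to zero and have absolute value at most $1/(2\cdot n!)$. By \eqref{eq.rp}, $\RP+h$ is an efficient rule.

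Now let $\mu$ be efficient, and let its upper contour sets shrink. If the closure is unchanged, so is $\RP_\mu+h_\mu$. Otherwise $\RP_\mu$ rises by at least $1/n!$, while $h_\mu$ falls by at most $1/n!$. So the rule is monotonic.
\end{proof}

Finally, consider house allocation with $n\geq2$, and expand a transfer into complete patterns by \eqref{eq.gamma} and \eqref{eq.extend}. If there is a bystander or a non-participant, every resulting pattern has a menu different from $O$. If instead all $n$ agents are contestants with menu $O$, some pattern in which all menus equal $O$ has coefficient $\pm1$. Expansions are unique by the triangular system in Lemma \ref{lem.expand}. So the transfer of this contest is not a combination of the transfers of smaller contests.

\subsection{Proofs of Theorems \ref{th.neutral} and \ref{th.weighted}}

All graphs in this subsection are acyclic. For a graph $Q$ on $S$ and $i\notin S$, let $Q\oplus i$ arise by adding the vertex $i$ with edges to all of $S$. For an ordering $\tau=(i_1,i_2,\dots)$ of $N\setminus S$, put $Q\oplus\tau=(Q\oplus i_1)\oplus i_2\cdots$. Call $Q$ \emph{irreducible} if it is not of the form $Q'\oplus i$. Thus $\emptyset$ is irreducible, and a single vertex is not. At most one vertex can point to all the others. So every graph on $N$ is uniquely of the form $Q\oplus\tau$ with $Q$ irreducible.

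In house allocation the patterns on $S$ correspond one-to-one to pairs of a graph $Q$ on $S$ and an injection $x:S\to O$. The pattern $w(Q,x)$ has the menus $M_i=O\setminus\{x_j\mid i\to j\text{ in }Q\}$. Put $Y_Q=\sum_x\chi_{w(Q,x)}$. Then $Y_\emptyset=1$, and \eqref{eq.extend} gives $Y_{Q\oplus i}=Y_Q$.

\begin{lemma}\label{lem.indep}
Let $S\neq\emptyset$. If a sum $\sum_Qd(Q)Y_Q$ over the irreducible graphs on $S$ is $S$-degenerate, then all $d(Q)$ are zero.
\end{lemma}

\begin{proof}
Fix an irreducible $Q$, an injection $x$, the menus of $w(Q,x)$, and an unenvied vertex $j$. If there is a second unenvied vertex, call it $k$. Otherwise every vertex can be reached from $j$, as one sees by following edges backwards. Since $j$ does not point to all other vertices, there is then a path $j\to l\to k$ such that $j\to k$ is not an edge.

In both cases we may apply Lemma \ref{lem.box} with $z_j=x_k$ and $z_i=x_j$ for all $i\neq j$. The map $(z_J,x_{S\setminus J})$ is injective only for $J=\emptyset$ and $J=\{j,k\}$. Hence $d(Q)+c(x')=0$, where $x'$ arises from $x$ by exchanging the objects of $j$ and $k$.

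In the first case $x_j$ and $x_k$ lie in all menus. So $x'$ with these menus is $w(Q,x')$, and $c(x')=d(Q)$. In the second case $x'$ creates the cycle $j\to l\to j$, and $c(x')=0$. Either way $d(Q)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.neutral}]
$(2)\Rightarrow(1)$: Fix a profile and an injection $x:S\to O$. The procedure can pass through $x$ only if its envy graph $Q$ is acyclic and nobody in $S$ prefers an unassigned object to her own. Suppose this is so. The last agent served must be unenvied in $Q$. Conversely, if $j$ is unenvied, then $x$ without $j$ has the same two properties, and $j$ would choose $x_j$ if called next. By induction, the procedure passes through $x$ with probability $\alpha(Q)$. So $f_\mu(R)=\alpha(G(\mu,R))$ for efficient $\mu$, and $f_\mu(R)=0$ otherwise. This gives (1).

\smallskip
$(1)\Rightarrow(2)$: By the axioms there is a function $\varphi\geq0$ on graphs on $N$ such that $f_\mu(R)=\varphi(G(\mu,R))$ for efficient $\mu$. Define $c$ by $\varphi(G)=\sum_{H\supseteq G}c(H)$. As in Lemma \ref{lem.expand},
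\begin{equation}\label{eq.neutral}
f=\sum_Gc(G)\sum_{\mu}\br{w(G,\mu)} .
\end{equation}
For a graph $Q$ on $S\subseteq N$, sum over the orderings $\tau$ of $N\setminus S$ to define
\[
C(Q)=\sum_\tau c(Q\oplus\tau),\qquad F(Q)=\sum_\tau\varphi(Q\oplus\tau)\geq0 .
\]
Adding up coordinates in \eqref{eq.neutral} gives $\sum_QC(Q)Y_Q=1$, where $Q$ ranges over all irreducible graphs. If some irreducible $Q\neq\emptyset$ had $C(Q)\neq0$, one with the most vertices would contradict Lemma \ref{lem.indep}. Hence
\begin{equation}\label{eq.C}
C(\emptyset)=1,\qquad C(Q)=0\quad\text{for irreducible }Q\neq\emptyset .
\end{equation}

The graphs containing $Q\oplus\tau$ are exactly the graphs $H\oplus\tau$, where $H\supseteq Q$ is a graph on $S$. Therefore $F(Q)=\sum_{H\supseteq Q}C(H)$, summed over graphs on $S$. In particular $F(\emptyset)=1$.

Let $S\neq\emptyset$. By \eqref{eq.C}, only graphs $H=H'\oplus j$ contribute to this sum. Such a graph contains $Q$ if and only if $j$ is unenvied in $Q$ and $H'\supseteq Q-j$. For a given unenvied $j$, these are exactly the graphs on $S$ that contain $(Q-j)\oplus j$. Thus
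\begin{equation}\label{eq.flow}
F(Q)=\sum_{j\text{ unenvied in }Q}F\bigl((Q-j)\oplus j\bigr).
\end{equation}

For $S\neq N$, the definition of $F$ gives $F(Q)=\sum_{i\notin S}F(Q\oplus i)$. All terms are non-negative, so there is a probability distribution $p(\cdot\mid Q)$ with
\[
F(Q\oplus i)=F(Q)\,p(i\mid Q).
\]
Now \eqref{eq.flow} is the recursion \eqref{eq.alpha}. Hence $\alpha=F$, and in particular $\alpha(G)=\varphi(G)$ for graphs on $N$. So $f$ is the adaptive priority rule given by $p$.

\smallskip
\emph{Uniqueness.} Let $p$ be any representation of $f$. The only unenvied vertex of $Q\oplus i$ is $i$, so $\alpha(Q\oplus i)=\alpha(Q)p(i\mid Q)$. It follows that $\alpha(Q)=\sum_\tau\alpha(Q\oplus\tau)=F(Q)$ and that $\alpha(Q)p(i\mid Q)=F(Q\oplus i)$.

\smallskip
\emph{Monotonicity.} The rule is monotonic exactly when $\varphi$ weakly decreases as edges are added. If it does, so does the sum $F(Q\oplus i)$. Conversely, suppose all products $\alpha(Q)p(i\mid Q)$ are weakly decreasing. Adding an edge then weakly lowers each term in \eqref{eq.alpha} and weakly shrinks the set of unenvied vertices. So $\alpha$, and with it $\varphi$, is weakly decreasing.
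\end{proof}

\begin{proof}[Proof of Theorem \ref{th.weighted}]
A serial dictatorship ranks equals by their priority. So lotteries over serial dictatorships satisfy all four axioms.

Conversely, let $f$ satisfy them. By \eqref{eq.extend} we can rewrite \eqref{eq.neutral} as
\[
f=\sum_{Q\text{ irreducible}}\ \sum_\tau c(Q\oplus\tau)\sum_x\br{w(Q,x)}_\tau .
\]
Suppose some term with $Q\neq\emptyset$ has a non-zero coefficient. Let $S$ be a largest vertex set of such a $Q$. Fix a common preference for the agents in $T=N\setminus S$ and an ordering $\tau^*$ of $T$. By consistency, the probability that $T$ is ordered according to $\tau^*$ is a constant function of $(R_i)_{i\in S}$.

Consider a term $\br{w(Q,x)}_\tau$ with $Q$ on $S'$. Whenever it is non-zero, the members of $T\cap S'$ are ordered according to $x$. They are better off than the members of $T\setminus S'$, who are ordered according to $\tau$. So the contribution of this term to our probability is a constant multiple of $\chi_{w(Q,x)}$.

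If $S'\neq S$ and the coefficient is non-zero, then $S'$ omits a member of $S$, and the contribution is $S$-degenerate. The terms with $S'=S$ contribute $\sum_Qc(Q\oplus\tau^*)Y_Q$. This sum is therefore $S$-degenerate, and by Lemma \ref{lem.indep} all its coefficients vanish. As $\tau^*$ was arbitrary, this contradicts the choice of $S$.

Hence $f=\sum_\tau c(\emptyset\oplus\tau)f^\tau$. The graphs $\emptyset\oplus\tau$ are maximal, so $c(\emptyset\oplus\tau)=\varphi(\emptyset\oplus\tau)\geq0$. These weights add up to $C(\emptyset)=1$.

If $n\leq3$, an irreducible $Q\neq\emptyset$ omits at most one agent. There is then only one $\tau$, and $c(Q\oplus\tau)=0$ follows from \eqref{eq.C} without consistency.
\end{proof}

\subsection{Proof of Theorem \ref{th.nondec}}

The case $n=1$ is trivial. For $n=2$ every efficient deterministic rule is monotonic. So an efficient rule can be decomposed by drawing its outcome independently at each profile.

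\medskip\noindent\emph{A rule for three agents.}
Let $O=\{a,b,c\}$. Call an assignment even or odd according to its sign as a permutation of $(a,b,c)$. Put $\delta(\mu,x)=\frac13$ if $\mu$ is even and $x\neq c$, or if $\mu$ is odd and $x=c$. Put $\delta(\mu,x)=0$ otherwise. Then
\begin{equation}\label{eq.delta}
\delta(\mu,x)+\delta(\mu',x)=\tfrac13\quad\text{whenever $\mu$ and $\mu'$ differ by one exchange.}
\end{equation}
Inefficient assignments get probability zero. For efficient $\mu$, look at the transitive closure of the envy graph and set
\[
f_\mu(R)=\begin{cases}
1&\text{if it has no edge,}\\
\frac23-\delta(\mu,x)&\text{if it has one edge, pointing to the holder of }x,\\
\frac13&\text{if it has two edges,}\\
\delta(\mu,x)&\text{if it has three edges and the holder of $x$ envies nobody.}
\end{cases}
\]
Every value in one line is at least every value in the next, so $f$ is monotonic. We check that the probabilities add up to one. Let $i,j,k$ denote the three agents and $x,y,z$ the three objects.

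\emph{Case (i): all favourites differ.} There is one efficient assignment, and it involves no envy.

\emph{Case (ii): $i$ and $j$ rank $x$ first and $k$ ranks $y$ first.} Efficiency gives $x$ to $i$ or $j$. Let $\mu$ give $x,z,y$ to $i,j,k$, and let $\mu'$ give them $x,y,z$. If $zP_jy$, then $\mu'$ is inefficient and $\mu$ has probability $\frac23-\delta(\mu,x)$. If $yP_jz$, the two probabilities add up to $\frac13+\delta(\mu',x)=\frac23-\delta(\mu,x)$. The same holds with $i$ and $j$ exchanged. By \eqref{eq.delta}, the total is $\frac43-\frac13=1$.

\emph{Case (iii): all rank $x$ first.} If the three rankings agree, the total is $\sum_\mu\delta(\mu,x)=1$. Otherwise $i$ and $j$ agree and $k$ differs. There is one efficient assignment in which $i$ gets $x$ and one in which $j$ does, each with probability $\frac13$. The two assignments in which $k$ gets $x$ have total probability $\frac13$ by \eqref{eq.delta}.

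\medskip\noindent\emph{The rule has no decomposition.}
Suppose $g$ is a component of positive weight in a decomposition into deterministic monotonic rules. Write $xyz$ for the profile in which everybody has that ranking. At this profile $f$ is uniform on the odd assignments if $x=c$, and on the even ones otherwise.

Take two such profiles $R,R'$ that differ by an adjacent swap and at which $f$ has the same support. Let $\mu=g(R)$. Let $R''$ be a profile whose upper contour sets at $\mu$ are the intersections of those of $R$ and $R'$. Then $g(R'')=\mu$. The envy graph at $R''$ is transitive with two edges, so $f_\mu(R'')=\frac13=f_\mu(R')$. This monotonicity inequality is tight for $f$ and hence for $g$. So $g(R')=\mu$. It follows that
\[
g(acb)=g(abc)=g(bac)=g(bca)=\mu,\qquad g(cab)=g(cba)=\nu,
\]
with $\mu$ even and $\nu$ odd. Thus $\mu$ and $\nu$ differ by one exchange.

One of the exchanged objects, say $z$, lies in $\{a,b\}$. Call the other one $x$. By the display, $g$ selects each of $\mu$ and $\nu$ at some profile where everybody ranks $z$ last. Now let the two exchanging agents rank $x$ first, and let the third agent rank her own object first. By monotonicity $g$ selects both $\mu$ and $\nu$ at this profile, a contradiction.

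\medskip\noindent\emph{More agents.}
For $n>3$, let agents $4,\dots,n$ choose first in a fixed order. Then apply the rule above to the three remaining objects, named according to a fixed order of $O$. The resulting rule is efficient. It is monotonic because each of its probabilities is a product of two non-negative monotonic factors.

Fix the preferences of agents $4,\dots,n$ with distinct favourites, and let agents $1,2,3$ rank these favourites last in a fixed order. On these profiles a decomposition of the larger rule would restrict to a decomposition of the rule for three agents. \qed

\end{document}
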